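\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of convergence to equilibrium for a bulk--surface Allen--Cahn system with Robin coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lam and Wu proved that every strong solution of a bulk--surface Allen--Cahn system with analytic nonlinearities and a nonlinear Robin coupling converges in $H^2$ to a single equilibrium, at a polynomial rate. We give a short, self-contained proof, including existence and uniqueness, under slightly weaker hypotheses. One convexity inequality supplies the a priori estimates and also compares the energy with an analytic function of finitely many variables. The comparison holds on a whole sublevel set of the energy. We therefore need no $H^3$ estimates, no $\omega$-limit set, no trapping argument and no abstract {\L}ojasiewicz--Simon theorem.
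\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$, and let $K>0$. We study
\begin{equation}\label{sys}
\begin{aligned}
\partial_t u-\Delta u+f(u)&=0 &&\text{in }\Omega\times(0,\infty),\\
K\partial_\nu u+u&=h(\phi) &&\text{on }\Gamma\times(0,\infty),\\
\partial_t\phi-\Delta_\Gamma\phi+f_\Gamma(\phi)+h'(\phi)\partial_\nu u&=0 &&\text{on }\Gamma\times(0,\infty),
\end{aligned}
\end{equation}
where $f=F'$ and $f_\Gamma=F_\Gamma'$. Throughout, $F,F_\Gamma,h:\R\to\R$ are real analytic, and there are $\kappa,m\ge1$ such that, for all $s\in\R$,
\begin{equation}\label{H}\tag{H}
\begin{gathered}
|h'(s)|,\ |h''(s)|\le\kappa,\qquad f'(s),\ f_\Gamma'(s)\ge-\kappa,\qquad F(s),\ F_\Gamma(s)\ge |s|/\kappa-\kappa,\\
|f(s)|\le\kappa(1+|s|^5),\qquad |f_\Gamma(s)|\le\kappa(1+|s|^m).
\end{gathered}
\end{equation}
All constants may depend on $\Omega,K,F,F_\Gamma,h$. Assumptions (A2)--(A3) of Lam and Wu \cite{LW} amount to \eqref{H} together with
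\begin{equation}\label{Hplus}\tag{H+}
|f''(s)|\le C(1+|s|^p)\ \text{ with } 0\le p<3,\qquad f_\Gamma''\text{ and }h'''\text{ have polynomial growth}.
\end{equation}
Our two theorems do not need \eqref{Hplus}. In particular, they allow sextic $F$.

Put
\[
H=L^2(\Omega)\times L^2(\Gamma),\qquad V=H^1(\Omega)\times H^1(\Gamma),\qquad W=H^2(\Omega)\times H^2(\Gamma).
\]
For $z=(u,\phi)\in V$ define $r(z)=u|_\Gamma-h(\phi)$ and
\[
E(z)=\int_\Omega\Big(\frac12|\nabla u|^2+F(u)\Big)+\int_\Gamma\Big(\frac12|\nabla_\Gamma\phi|^2+F_\Gamma(\phi)+\frac{r(z)^2}{2K}\Big).
\]
A \emph{strong solution} is a solution $z\in C([0,\infty);W)$ of \eqref{sys}. The equations then give $\dot z:=\partial_tz\in C([0,\infty);H)$.

\begin{thm}\label{main}
Let $z_0=(u_0,\phi_0)\in W$ satisfy $K\partial_\nu u_0+u_0=h(\phi_0)$ on $\Gamma$. Then \eqref{sys} has a unique strong solution with $z(0)=z_0$. There are a stationary solution $z_*\in W$ of \eqref{sys}, an exponent $\theta\in(0,\frac12)$ depending only on $E(z_*)$, and a constant $C$ such that
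\begin{equation}\label{rate}
\norm{z(t)-z_*}_W+\norm{\dot z(t)}_H\le C(1+t)^{-\theta/(1-2\theta)}\qquad\text{for all }t\ge0.
\end{equation}
One can take $C=C_0(1+t_0)^{\theta/(1-2\theta)}$, where $C_0$ depends only on an upper bound for $\norm{z_0}_W$, and $t_0$ is the waiting time defined in \eqref{t0}.
\end{thm}

This contains the main theorem of Lam and Wu \cite[Theorem 2.2]{LW}. The constant produced by their proof also involves a waiting time, which their statement does not list. Section~\ref{sec:compl} shows that this dependence cannot be removed.

The main step is a gradient inequality whose only condition on $z$ is the value of its energy.

\begin{thm}\label{level}
For every $c\in\R$ there are $\theta\in(0,\frac12)$, $\eps\in(0,\frac12)$ and $M>0$ such that
\[
|E(z)-c|^{1-\theta}\le M\norm{E'(z)}_{V'}\qquad\text{for all }z\in V\text{ with }|E(z)-c|\le\eps.
\]
\end{thm}

\paragraph{Previous work.}
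Colli, Fukao and Lam \cite{CFL} proved strong well-posedness for systems of this type and studied their $\omega$-limit sets. Convergence and the rate \eqref{rate} are due to Lam and Wu \cite{LW}, and we know of no other proof for \eqref{sys}. They follow the method of Simon \cite{S}, as simplified by Jendoubi \cite{J} and Haraux--Jendoubi \cite{HJ99}. Their proof has four parts: uniform estimates up to $H^3$, a {\L}ojasiewicz--Simon inequality near an equilibrium, an argument trapping the orbit near that equilibrium, and further energy estimates that carry the rate from $H$ to $W$.

Abstract {\L}ojasiewicz--Simon theorems were proved by Chill \cite{C}, Haraux--Jendoubi \cite{HJ11} and Feehan--Maridakis \cite{FM}; see \cite{AH} for a recent treatment. They rest on a local Lyapunov--Schmidt reduction and give a local inequality, so citing one replaces only the second part. For semiconvex energies, Chill and Mildner \cite{CM} showed that compactness of the orbit in $H$ suffices for convergence. They assume the local inequality and keep the trapping argument.

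\paragraph{What is new.}
The contribution is the proof. It is built on one elementary inequality, Lemma~\ref{convex}, and it changes each of the four parts.
\begin{enumerate}
\item Besides the energy identity there is only one evolution estimate, \eqref{diff}. It gives existence, uniqueness and the control of $\dot z$. No norm stronger than that of $W$ is used.
\item The reduced energy is defined globally, by the minimization \eqref{G}. A single substitution in Lemma~\ref{convex} gives both estimates comparing it with $E$. We need no eigenfunctions, no splitting along the kernel of the Hessian, and no second derivative or inverse function theorem on $V$.
\item Theorem~\ref{level} applies at all large times simply because the energy converges. There is no limit point to select and no orbit to trap.
\item The rate in $W$ follows from the length of the orbit in $H$ by one elliptic estimate.
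\end{enumerate}

Several ingredients are classical. Adding a finite-rank operator to $E'$ comes from \cite{S,J,HJ99}. Minimizing out the convex directions is the idea of saddle point reduction \cite{A}, and \eqref{G} is a finite-rank version of Moreau's envelope \cite{M}. In optimization, {\L}ojasiewicz exponents are transferred from a function to such envelopes \cite{LP,YLP}; we go in the opposite direction. Testing an equation with its monotone nonlinearity is a standard device of monotone operator theory, and the length estimate is {\L}ojasiewicz's. Under \eqref{Hplus}, Theorem~\ref{level} could also be deduced from the local inequality by compactness. Our point is that it is easier to prove directly.

\section{Standard tools and notation}

Apart from basic Sobolev space theory and the Fredholm alternative, we use four textbook results.
\begin{itemize}
\item[(T1)] \emph{{\L}ojasiewicz's inequality} \cite{L}. If $G$ is real analytic near $\xi_0\in\R^n$, there are $\theta\in(0,\frac12)$ and $C$ such that $|G-G(\xi_0)|^{1-\theta}\le C|\nabla G|$ near $\xi_0$. Any smaller positive $\theta$ then works too.
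\item[(T2)] \emph{The analytic implicit function theorem} \cite[Chapter 4]{Z}. Let $\Phi$ be an analytic map between Banach spaces with $\Phi(w_0,\xi_0)=0$ and $D_w\Phi(w_0,\xi_0)$ invertible. Then near $\xi_0$ there is an analytic map $w(\xi)$ with $w(\xi_0)=w_0$ and $\Phi(w(\xi),\xi)=0$.
\item[(T3)] \emph{Linear elliptic regularity} \cite{LM}. Let $Y=L^2(\Omega)\times L^2(\Gamma)\times H^{1/2}(\Gamma)$. For $g\in Y$ define $Sg\in V$ by
\[
(Sg,y)_V=\int_\Omega g_1a+\int_\Gamma(g_2b+g_3a)\qquad\text{for all }y=(a,b)\in V.
\]
Then $S:Y\to W$ is bounded. This is $H^2$ regularity for two uncoupled operators: $1-\Delta$ with Neumann data, and $1-\Delta_\Gamma$.
\item[(T4)] $L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H)$ \cite[Chapter 1]{LM}.
\end{itemize}
We identify $V\subset H\subset V'$, so that $\norm{\cdot}_{V'}\le\norm{\cdot}_H\le\norm{\cdot}_V$. We also regard $H$ as the subspace $\{g_3=0\}$ of $Y$.

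By \eqref{H} and the embeddings $H^1(\Omega)\subset L^6(\Omega)$ and $H^1(\Gamma)\subset L^q(\Gamma)$ for $q<\infty$, the energy is $C^1$ on $V$ and bounded on bounded sets. For $y=(a,b)\in V$,
\begin{gather*}
\dual{E'(z)}{y}=(z,y)_V+\int_\Omega N_1(z)a+\int_\Gamma\big(N_2(z)b+N_3(z)a\big),\\
N(z)=\big(f(u)-u,\ \ f_\Gamma(\phi)-\phi-K^{-1}h'(\phi)r(z),\ \ K^{-1}r(z)\big).
\end{gather*}
The map $N$ takes bounded sets of $V$ to bounded sets of $L^{6/5}(\Omega)\times L^2(\Gamma)\times H^{1/2}(\Gamma)$. If $N(z)\in Y$ and $g\in H$, then
\begin{equation}\label{fixed}
E'(z)=g\quad\Longleftrightarrow\quad z+SN(z)=Sg.
\end{equation}
For $z\in W$, Green's formula shows that $E'(z)\in H$ exactly when $K\partial_\nu u+u=h(\phi)$. In that case
\[
E'(z)=\big(-\Delta u+f(u),\ -\Delta_\Gamma\phi+f_\Gamma(\phi)+h'(\phi)\partial_\nu u\big).
\]
Thus \eqref{sys} reads $\dot z=-E'(z)$, and the condition on $z_0$ reads $E'(z_0)\in H$.

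By \eqref{H} and Poincar\'e's inequality, $E$ is bounded below and its sublevel sets are bounded in $V$. Moreover,
\begin{equation}\label{weak}
z_n\rightharpoonup z\text{ in }V\quad\Longrightarrow\quad E(z)\le\liminf E(z_n)\ \text{ and }\ E'(z_n)\rightharpoonup E'(z)\text{ in }V'.
\end{equation}
Indeed, every subsequence has a further subsequence along which $u_n$, $u_n|_\Gamma$ and $\phi_n$ converge almost everywhere. The first claim follows from Fatou's lemma and weak lower semicontinuity of the gradient terms. The second holds because a bounded, almost everywhere convergent sequence in $L^q$, $1<q<\infty$, converges weakly.

\section{Convexity and regularity}

The first lemma says that, after a finite-rank penalty is added, the energy lies above its tangent plane at every point of a given sublevel set.

\begin{lem}\label{convex}
For every $R\in\R$ there are $\lambda>0$ and a finite-rank orthogonal projection $P$ of $H$ such that the functionals
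\[
E_\xi(w)=E(w)+\tfrac\lambda2\norm{Pw-\xi}_H^2,\qquad \xi\in PH,
\]
satisfy, for all $z,w\in V$ with $E(z)\le R$,
\begin{equation}\label{key}
E_\xi(w)\ge E_\xi(z)+\dual{E_\xi'(z)}{w-z}+\tfrac14\norm{w-z}_V^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $y=w-z=(a,b)$. Taylor's formula gives $F(u+a)\ge F(u)+f(u)a-\frac\kappa2a^2$, and likewise for $F_\Gamma$. It also gives
\[
\tfrac12r(w)^2-\tfrac12r(z)^2\ge r(z)\big(r(w)-r(z)\big)\ge r(z)\big(a-h'(\phi)b\big)-\tfrac\kappa2|r(z)|\,b^2 .
\]
The norm $\norm{r(z)}_{L^2(\Gamma)}$ is bounded in terms of $R$. Integrating, we find $A=A(R)>0$ such that
\[
E(w)-E(z)-\dual{E'(z)}{y}\ge\tfrac12\norm{y}_V^2-A\norm{y}_X^2,\qquad X:=L^2(\Omega)\times L^4(\Gamma).
\]
Replacing $E$ by $E_\xi$ adds exactly $\frac\lambda2\norm{Py}_H^2$ to the left side. So it suffices to arrange that
\[
A\norm{y}_X^2\le\tfrac14\norm{y}_V^2+\tfrac\lambda2\norm{Py}_H^2\qquad\text{for all }y\in V.
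\]
Let $P_n$ project onto the first $n$ vectors of any orthonormal basis of $H$. We claim that $(\lambda,P)=(n,P_n)$ works for some $n$. Otherwise there are $y_n$ with $\norm{y_n}_X=1$, $\norm{y_n}_V^2<4A$ and $\norm{P_ny_n}_H^2<2A/n$. The embedding $V\subset X$ is compact, so a subsequence converges in $X$ to some $y\ne0$. But $P_jy=0$ for every $j$, a contradiction.
\end{proof}

Adding \eqref{key} to the same inequality with $z$ and $w$ exchanged gives
\begin{equation}\label{mono}
\dual{E'(z)-E'(w)}{z-w}+\lambda\norm{P(z-w)}_H^2\ge\tfrac12\norm{z-w}_V^2\qquad\text{if }E(z),E(w)\le R.
\end{equation}

\begin{lem}\label{reg}
\emph{(a)} If $z\in V$ and $E'(z)\in H$, then $z\in W$. Bounds for $\norm{z}_V$ and $\norm{E'(z)}_H$ give a bound for $\norm{z}_W$.

\emph{(b)} For $z,w$ in a bounded subset of $W$,
\begin{align}
\norm{N(z)-N(w)}_Y&\le C\norm{z-w}_V,\label{lip}\\
\norm{z-w}_W&\le C\big(\norm{z-w}_H+\norm{E'(z)-E'(w)}_H\big)\quad\text{if }E'(z),E'(w)\in H.\label{ell}
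\end{align}

\emph{(c)} The maps $N:W\to Y$ and $E:W\to\R$ are analytic.
\end{lem}

\begin{proof}
(a) Let $g=E'(z)$. By \eqref{fixed} and (T3), we only have to bound $f(u)$ in $L^2(\Omega)$. The function $\beta(s)=f(s)-f(0)+\kappa s$ is nondecreasing and vanishes at $0$. Its truncation $\beta_k(s)=\beta(\max(-k,\min(s,k)))$ has the same properties and is Lipschitz. Writing $r=r(z)$, we have
\[
\nabla u\cdot\nabla\beta_k(u)\ge0,\qquad \beta(u)\beta_k(u)\ge\beta_k(u)^2,\qquad r\beta_k(u)\ge r\beta_k(h(\phi))\ge-|r\,\beta(h(\phi))|.
\]
Testing $E'(z)=g$ with $(\beta_k(u),0)$ therefore gives
\[
\norm{\beta_k(u)}_{L^2(\Omega)}^2\le\norm{g_1-f(0)+\kappa u}_{L^2(\Omega)}\norm{\beta_k(u)}_{L^2(\Omega)}+K^{-1}\int_\Gamma|r\,\beta(h(\phi))| .
\]
The last integral is bounded in terms of $\norm{z}_V$, since $|\beta(h(\phi))|\le C(1+|\phi|^5)$. Let $k\to\infty$ and use Fatou's lemma.

(b) Write $w=(v,\psi)$. On both $\Omega$ and $\Gamma$ we have $H^2\subset L^\infty\cap W^{1,4}$. The functions $u,v,\phi,\psi$ thus take values in a fixed compact interval, on which all the nonlinearities are Lipschitz. With the trace theorem this gives \eqref{lip} for $N_1$ and $N_2$. For $N_3$ use in addition
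\[
\norm{\nabla_\Gamma(h(\phi)-h(\psi))}_{L^2}\le\kappa\norm{\nabla_\Gamma(\phi-\psi)}_{L^2}+\kappa\norm{\phi-\psi}_{L^4}\norm{\nabla_\Gamma\psi}_{L^4}\le C\norm{\phi-\psi}_{H^1}.
\]
Now \eqref{fixed} gives $\norm{z-w}_W\le C\norm{z-w}_V+C\norm{E'(z)-E'(w)}_H$. The interpolation inequality $\norm{y}_V\le\delta\norm{y}_W+C_\delta\norm{y}_H$ yields \eqref{ell}.

(c) Traces and products are bounded linear and bilinear maps. So it suffices to show that $v\mapsto\gamma(v)$ is analytic from $H^2$ to $H^2$ whenever $\gamma$ is analytic on $\R$. Fix $v\in H^2$. Cauchy's estimates give $|\gamma^{(k)}|\le B^{k+1}k!$ near the compact range of $v$. By the chain rule, $\norm{\gamma^{(k)}(v)}_{H^2}\le C^{k+1}k!$. Since $H^2$ is a Banach algebra, the series $\gamma(v+a)=\sum_k\gamma^{(k)}(v)a^k/k!$ converges normally in $H^2$ for small $\norm{a}_{H^2}$.
\end{proof}

\section{The gradient inequality}

Fix $c\in\R$ and apply Lemma~\ref{convex} with $R=c+1$. On the Euclidean space $PH$ define
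\begin{equation}\label{G}
G(\xi)=\min_{w\in V}E_\xi(w)=\min_{w\in V}\Big(E(w)+\tfrac\lambda2\norm{Pw-\xi}_H^2\Big).
\end{equation}
The minimum is attained, by \eqref{weak} and the boundedness of the sublevel sets of $E$. The function $G(\xi)-\frac\lambda2\norm{\xi}_H^2$ is real-valued and is an infimum of affine functions. It is therefore concave, and $G$ is continuous. An upper bound for $G(\xi)$ bounds both $w$ and $Pw-\xi$ at a minimizer. Hence the sublevel sets of $G$ are compact.

\begin{lem}\label{env}
The function $G$ is analytic on $\{G<R\}$. On this set $\nabla G(\xi)=\lambda(\xi-Pw)$, where $w$ is any minimizer of $E_\xi$.
\end{lem}

\begin{proof}
Let $G(\xi_0)<R$ and let $w_0$ minimize $E_{\xi_0}$. Then $E(w_0)<R$ and $E'(w_0)=\lambda(\xi_0-Pw_0)\in H$. By Lemma~\ref{reg}, $w_0\in W$ and the map
\[
\Phi:W\times PH\to W,\qquad \Phi(w,\xi)=w+SN(w)+\lambda S(Pw-\xi),
\]
is analytic. It satisfies $(\Phi(w,\xi),y)_V=\dual{E_\xi'(w)}{y}$ for all $y\in V$, so $\Phi(w_0,\xi_0)=0$.

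Let $L=D_w\Phi(w_0,\xi_0)$ and $y\in W$. By \eqref{lip}, $\norm{Ly-y}_W\le C\norm{y}_V$, so $L-I$ is compact on $W$. Apply \eqref{mono} to $w_0+sy$ and $w_0$, divide by $s^2$ and let $s\to0$. This gives $(Ly,y)_V\ge\frac12\norm{y}_V^2$. Thus $L$ is injective, and it is invertible by the Fredholm alternative.

By (T2) there is an analytic family $w(\xi)\in W$ through $w_0$ with $E_\xi'(w(\xi))=0$ and $E(w(\xi))<R$ for $\xi$ near $\xi_0$. By \eqref{key}, $w(\xi)$ is a global minimizer of $E_\xi$. So $G(\xi)=E_\xi(w(\xi))$ is analytic. Since $E_\xi'(w(\xi))=0$, the chain rule gives $\nabla G(\xi)=\lambda(\xi-Pw(\xi))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{level}]
Let $E(z)<R$ and put $d=\norm{E'(z)}_{V'}$. Take $\xi=Pz$ and a minimizer $w$ of $E_\xi$. Then $E_\xi(z)=E(z)$ and $E_\xi'(z)=E'(z)$, so \eqref{key} gives
\[
0\le E(z)-G(Pz)\le d\norm{w-z}_V-\tfrac14\norm{w-z}_V^2 .
\]
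The right side is at most $d^2$, and its nonnegativity forces $\norm{w-z}_V\le4d$. By Lemma~\ref{env}, $\nabla G(Pz)=\lambda P(z-w)$. Therefore
\begin{equation}\label{compare}
0\le E(z)-G(Pz)\le d^2,\qquad |\nabla G(Pz)|\le4\lambda d .
\end{equation}

Cover the compact set $\{G=c\}$ by finitely many neighbourhoods from (T1) on which $|G-c|<1$, and take the smallest exponent. We obtain $\theta\in(0,\frac12)$ and $C$ such that
\begin{equation}\label{loj}
|G-c|^{1-\theta}\le C|\nabla G|
\end{equation}
on an open set $O\supset\{G=c\}$. (If $\{G=c\}$ is empty, take $O$ empty and any $\theta$ and $C$.) On the compact set $\{G\le R\}\setminus O$, the function $|G-c|$ is bounded away from zero. So there is $\eps\in(0,\frac12)$ such that \eqref{loj} holds wherever $|G-c|\le2\eps$.

Now let $|E(z)-c|\le\eps$. If $d^2>\eps$, then $|E(z)-c|^{1-\theta}\le\eps^{1/2}<d$. If $d^2\le\eps$, then $|G(Pz)-c|\le2\eps$, and \eqref{compare} and \eqref{loj} give
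\[
|E(z)-c|^{1-\theta}\le d^{2(1-\theta)}+|G(Pz)-c|^{1-\theta}\le(1+4\lambda C)\,d.\qedhere
\]
\end{proof}

\section{The flow}

\begin{prop}\label{flow}
Let $z_0$ be as in Theorem~\ref{main}, with $\norm{z_0}_W\le\rho$. There is a unique strong solution with $z(0)=z_0$. It satisfies $\dot z\in L^2(0,\infty;V)$ and, for $0\le s\le t$,
\[
\norm{z(t)}_W+\norm{\dot z(t)}_H\le C,\qquad \frac{d}{dt}E(z)=-\norm{\dot z}_H^2,\qquad \norm{\dot z(t)}_H\le e^{\lambda(t-s)}\norm{\dot z(s)}_H,
\]
where $C$ and $\lambda$ depend only on $\rho$.
\end{prop}

\begin{proof}
By \eqref{mono}, the difference $y$ of two solutions with energies at most $R$ satisfies
\begin{equation}\label{diff}
\frac{d}{dt}\norm{y}_H^2+\norm{y}_V^2\le2\lambda\norm{y}_H^2,\qquad\lambda=\lambda(R).
\end{equation}
Strong solutions have bounded energy on bounded time intervals, so uniqueness follows. From now on, let $R$ bound $E$ on the ball of radius $\rho$ in $W$.

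\emph{Approximation.} Choose increasing finite-dimensional subspaces $V_n\subset W$ that contain $z_0$ and whose union is dense in $V$. Let $z_n(t)\in V_n$ solve the ordinary differential equation
\begin{equation}\label{gal}
(\dot z_n,y)_H+\dual{E'(z_n)}{y}=0\quad\text{for all }y\in V_n,\qquad z_n(0)=z_0.
\end{equation}
Taking $y=\dot z_n$ gives $\norm{\dot z_n(0)}_H\le\norm{E'(z_0)}_H$ and $E(z_n(t))+\int_0^t\norm{\dot z_n}_H^2=E(z_0)$. So $z_n$ is global, smooth and bounded in $V$. Inequality \eqref{diff} also holds for differences of solutions of \eqref{gal}. It therefore holds for $y=(z_n(\cdot+\tau)-z_n)/\tau$ and, letting $\tau\downarrow0$, for $y=\dot z_n$. Integration gives
\begin{equation}\label{apriori}
\norm{\dot z_n(t)}_H^2+\int_0^t\norm{\dot z_n}_V^2\le\norm{E'(z_0)}_H^2+2\lambda\big(E(z_0)-\inf E\big)\le C .
\end{equation}

\emph{The limit.} A subsequence converges weakly in $H^1(0,T;V)$, for every $T$, to some $z$ with $\dot z\in L^2(0,\infty;V)$. In particular $z_n(t)\rightharpoonup z(t)$ in $V$ for every $t$. By \eqref{weak} and dominated convergence we may pass to the limit in the time integral of \eqref{gal}. Thus $z(0)=z_0$ and $\dot z=-E'(z)$ almost everywhere. Also, \eqref{weak}, \eqref{gal} and \eqref{apriori} give $\norm{E'(z(t))}_H\le C$ for every $t$. By Lemma~\ref{reg}(a), $\norm{z(t)}_W\le C$.

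\emph{Continuity.} By \eqref{lip}, $\norm{E'(z(t))-E'(z(s))}_{V'}\le C\norm{z(t)-z(s)}_V$. Hence $E'(z)=-\dot z$ lies in $H^1(0,T;V')\cap L^2(0,T;V)$, and by (T4) it is continuous in $H$. By \eqref{ell}, $z$ is continuous in $W$, so it is a strong solution. The energy identity is the chain rule for $E\in C^1(V)$ and $z\in H^1(0,T;V)$. Finally, apply \eqref{diff} and Gronwall's lemma to $y=(z(\cdot+\tau)-z)/\tau$, and let $\tau\downarrow0$ to get the last inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The energy $E(z(t))$ decreases to a finite limit $c$. Take $\theta,\eps,M$ from Theorem~\ref{level} for this $c$, and put
\begin{equation}\label{t0}
\eta(t)=E(z(t))-c,\qquad t_0=\min\{t\ge0:\eta(t)\le\eps\},\qquad \ell(t)=\int_t^\infty\norm{\dot z}_H .
\end{equation}
For $t\ge t_0$ we have $\dot\eta=-\norm{\dot z}_H^2$ and $\eta^{1-\theta}\le M\norm{\dot z}_H$. As long as $\eta>0$, it follows that
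\[
-\frac{d}{dt}\eta^\theta\ge\frac\theta M\norm{\dot z}_H,\qquad \frac{d}{dt}\eta^{2\theta-1}\ge\frac{1-2\theta}{M^2}.
\]
If $\eta$ reaches $0$, then $z$ is constant from that time on. In either case, integrating and using $\eta(t_0)\le1$ gives
\begin{equation}\label{length}
\ell(t)\le\frac M\theta\,\eta(t)^\theta\le C(1+t-t_0)^{-\theta/(1-2\theta)}\qquad(t\ge t_0).
\end{equation}

Let $s\ge t\ge t_0+1$. Clearly $\norm{z(t)-z(s)}_H\le\ell(t)$. Averaging the last inequality of Proposition~\ref{flow} over the preceding unit time interval shows that $\norm{\dot z(t)}_H$ and $\norm{\dot z(s)}_H$ are at most $e^\lambda\ell(t-1)$. Since $E'(z)=-\dot z$, estimate \eqref{ell} gives
\[
\norm{z(t)-z(s)}_W+\norm{\dot z(t)}_H\le C\,\ell(t-1).
\]
So $z(s)$ converges in $W$ to some $z_*$, with $E'(z_*)=0$ and $E(z_*)=c$. Let $s\to\infty$ and use \eqref{length}. For $t\le t_0+1$ use the uniform bound in Proposition~\ref{flow} instead. We obtain
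\[
\norm{z(t)-z_*}_W+\norm{\dot z(t)}_H\le C_0\big(1+(t-t_0)_+\big)^{-\theta/(1-2\theta)}\qquad(t\ge0).
\]
This implies \eqref{rate}, because $1+t\le(1+t_0)(1+(t-t_0)_+)$.

So far $C_0$ depends only on $\rho$ and $c$. By Theorem~\ref{level}, the critical values of $E$ have no accumulation point in $\R$. (Results of this kind go back to \cite{FNSS}.) Since $c$ is a critical value in $[\inf E,R]$, only finitely many $c$ occur for a given $\rho$. Thus $C_0$ can be chosen to depend only on $\rho$.
\end{proof}

\section{Complements}\label{sec:compl}

Nothing in this section is used above. We show that the waiting time is needed, and we recover the remaining assertions of the other two theorems of \cite{LW}.

\paragraph{The waiting time.}
Take $h=0$, $F(s)=s^2/2$ and $F_\Gamma(s)=(s^2-1)^2/4$. Let $\phi_0\equiv\delta>0$ be small, and choose $u_0\in C_c^\infty(\Omega)$ so that $\norm{z_0}_W=1$. Then $\dot\phi=\phi-\phi^3$, and $z_*=(0,1)$ for every such $\delta$. But $\phi(t)\le\delta e^t\le\frac12$ until $t=\log(1/(2\delta))$. So \eqref{rate} cannot hold with $C$ and $\theta$ determined by $\norm{z_0}_W$ and $z_*$ alone.

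\paragraph{The local inequality.}
Let $z_*$ be a critical point, and apply Theorem~\ref{level} with $c=E(z_*)$. On a small $V$-ball around $z_*$ we have $|E-c|\le\eps$ and $M|E-c|^{\theta/2}\le1$. Hence $|E(z)-E(z_*)|^{1-\theta/2}\le\norm{E'(z)}_{V'}$ on that ball. This is \cite[Theorem 4.2]{LW}.

\paragraph{Smoothing.}
Assume also \eqref{Hplus}. Beyond Proposition~\ref{flow}, \cite[Theorem 2.1]{LW} states that on $(\delta,\infty)$, for each $\delta>0$, $\dot z$ is bounded in $V$ and $z$ is bounded in $H^3(\Omega)\times H^3(\Gamma)$.

The first three derivatives of $r$ in the direction $y=(a,b)$ are $a-h'(\phi)b$, $-h''(\phi)b^2$ and $-h'''(\phi)b^3$. So H\"older's inequality and \eqref{Hplus} give $|E^{(j)}(z)[y,\dots,y]|\le C\norm{y}_V^j$ for $j=2,3$ and all $z,y\in W$ with $E(z)\le R$. Put $y=\dot z_n$ and $Q=E''(z_n)[y,y]+\lambda\norm{y}_H^2$. By this bound and \eqref{mono}, $\frac12\norm{y}_V^2\le Q\le C\norm{y}_V^2$. Hence $\int_0^\infty Q\le C$ by \eqref{apriori}. Differentiating \eqref{gal} and testing with $\dot y$ gives
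\[
\dot Q=E'''(z_n)[y,y,y]-2\norm{\dot y}_H^2+2\lambda(y,\dot y)_H\le C(1+Q)Q .
\]
By Gronwall's lemma, $Q(t)\le CQ(s)$ for $0\le t-s\le1$. For $\delta\le1$ and $t\ge\delta$, averaging over $s\in(t-\delta,t)$ gives $Q(t)\le C/\delta$. Letting $n\to\infty$ proves the bound on $\dot z$.

Finally, $z=-S(\dot z+N(z))$ by \eqref{fixed}. On $(\delta,\infty)$ the argument of $S$ is now bounded in $H^1(\Omega)\times H^1(\Gamma)\times H^{3/2}(\Gamma)$. The $H^3$ bound follows from (T3) taken one order higher.

\begin{thebibliography}{99}
\small

\bibitem{A} H.~Amann, Saddle points and multiple solutions of differential equations, \emph{Math. Z.} 169 (1979), 127--166.

\bibitem{AH} T.~Amdeberhan and T.~H.~H\`a, Optimal {\L}ojasiewicz--Simon exponents and the intrinsic singularities of analytic functionals, arXiv:2609.29918.

\bibitem{C} R.~Chill, On the {\L}ojasiewicz--Simon gradient inequality, \emph{J. Funct. Anal.} 201 (2003), 572--601.

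\bibitem{CM} R.~Chill and S.~Mildner, The Kurdyka--{\L}ojasiewicz--Simon inequality and stabilisation in nonsmooth infinite-dimensional gradient systems, arXiv:1609.09337.

\bibitem{CFL} P.~Colli, T.~Fukao and K.~F.~Lam, On a coupled bulk--surface Allen--Cahn system with an affine linear transmission condition and its approximation by a Robin boundary condition, arXiv:1803.08291.

\bibitem{FM} P.~M.~N.~Feehan and M.~Maridakis, {\L}ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, \emph{J. Reine Angew. Math.} 765 (2020), 35--67; arXiv:1510.03817.

\bibitem{FNSS} S.~Fu\v{c}\'{\i}k, J.~Ne\v{c}as, J.~Sou\v{c}ek and V.~Sou\v{c}ek, Upper bound for the number of critical levels for nonlinear operators in Banach spaces of the type of second order nonlinear partial differential operators, \emph{J. Funct. Anal.} 11 (1972).

\bibitem{HJ99} A.~Haraux and M.~A.~Jendoubi, Convergence of bounded weak solutions of the wave equation with dissipation and analytic nonlinearity, \emph{Calc. Var. Partial Differential Equations} 9 (1999), 95--124.

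\bibitem{HJ11} A.~Haraux and M.~A.~Jendoubi, The {\L}ojasiewicz gradient inequality in the infinite-dimensional Hilbert space framework, \emph{J. Funct. Anal.} 260 (2011), 2826--2842.

\bibitem{J} M.~A.~Jendoubi, A simple unified approach to some convergence theorems of L.~Simon, \emph{J. Funct. Anal.} 153 (1998), 187--202.

\bibitem{LW} K.~F.~Lam and H.~Wu, Convergence to equilibrium for a bulk--surface Allen--Cahn system coupled through a Robin boundary condition, arXiv:1902.07020.

\bibitem{LP} G.~Li and T.~K.~Pong, Calculus of the exponent of Kurdyka--{\L}ojasiewicz inequality and its applications to linear convergence of first-order methods, arXiv:1602.02915.

\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{L} S.~{\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES notes, 1965.

\bibitem{M} J.-J.~Moreau, Proximit\'e et dualit\'e dans un espace hilbertien, \emph{Bull. Soc. Math. France} 93 (1965), 273--299.

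\bibitem{S} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

\bibitem{YLP} P.~Yu, G.~Li and T.~K.~Pong, Kurdyka--{\L}ojasiewicz exponent via inf-projection, arXiv:1902.03635.

\bibitem{Z} E.~Zeidler, \emph{Nonlinear Functional Analysis and its Applications I: Fixed-Point Theorems}, Springer, 1986.

\end{thebibliography}

\end{document}
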